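\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Hecke triangle groups and Euler's sieve]{Hecke triangle groups, transfer operators and Euler's sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_w$, $w>2$, be a Hecke triangle group of infinite covolume and let $\rho$ be a finite-dimensional unitary representation of $\Gamma_w$. Soares proved that the twisted Selberg zeta function $Z_{\Gamma_w}(s,\rho)$ is the Fredholm determinant $\det(1-\LL)$ of a Mayer-type transfer operator. We give a short, self-contained proof in which no trace is computed. Following Euler's proof of the product formula for the Riemann zeta function, we sieve out the primitive closed geodesics one at a time. Each of them splits one factor off the operator $1-\LL$. The determinant of this factor is that of a triangular matrix, and the remainder is bounded by the tail of a Poincar\'e series.
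\end{abstract}
\maketitle

\section{Introduction}

For $w>2$, the Hecke triangle group $\Gamma_w\subset\PSL_2(\mathbb{R})$ is generated by
\[
S\colon z\mapsto -1/z \quad\text{and}\quad T\colon z\mapsto z+w .
\]
It is discrete \cite{Hecke}, and the quotient of the upper half-plane $\HH^2$ by $\Gamma_w$ has infinite area. Let $\delta$ be the exponent of convergence of the Poincar\'e series
\begin{equation}\label{poincare}
\sum_{\gamma\in\Gamma_w} e^{-\sigma \dist(i,\gamma(i))}.
\end{equation}
This number is also the Hausdorff dimension of the limit set \cite{Patterson,Sullivan}, and $\frac12<\delta\le 1$ \cite{Beardon}.

Given a unitary representation $\rho\colon\Gamma_w\to \mathrm{U}(V)$ with $\dim V<\infty$, the twisted Selberg zeta function is the analytic continuation of
\begin{equation}\label{euler}
Z_{\Gamma_w}(s,\rho)=\prod_{[\gamma]}\prod_{k=0}^\infty \mathrm{det}_V\bigl(1-\rho(\gamma)e^{-(s+k)\ell(\gamma)}\bigr),\qquad \mathrm{Re}(s)>\delta .
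\end{equation}
The outer product is over the primitive hyperbolic conjugacy classes of $\Gamma_w$, and $\ell$ is the displacement length. We write $H^2(\DD;V)$ for the Bergman space of square-integrable holomorphic functions from the open unit disk $\DD$ to $V$. The purpose of this note is to give a simpler proof of the following result of Soares \cite[Theorem~1.1]{Soares}.

\begin{thm}\label{main}
Let $w>2$, let $\rho$ be as above, and put $\gamma_n=ST^n$. For $\mathrm{Re}(s)>\frac12$ the formula
\begin{equation}\label{TO}
\LL_{s,w,\rho}f(z)=\sum_{n\in\ZZ\smallsetminus\{0\}}\gamma_n'(z)^s\rho(\gamma_n)^{-1}f(\gamma_n(z))
\end{equation}
defines a trace-class operator on $H^2(\DD;V)$, and
\begin{equation}\label{identity}
Z_{\Gamma_w}(s,\rho)=\det(1-\LL_{s,w,\rho}).
\end{equation}
More precisely, the determinant is holomorphic for $\mathrm{Re}(s)>\frac12$, and for $\mathrm{Re}(s)>\delta$ the product \eqref{euler} converges absolutely and equals it.
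\end{thm}

\begin{remark}
The identity \eqref{identity} was announced, on a different function space, in \cite{NPS}, and it is the starting point of \cite{Fedosova}. Its proof in \cite{Soares} follows the scheme of Ruelle \cite{Ruelle} and Mayer \cite{Mayer}; see also \cite{LZ,Pohl,FP} and \cite[Chapter~15]{Borthwick}. One expands the logarithm of the determinant in traces of powers of the operator and evaluates these by a fixed point formula. One then counts the words that represent each conjugacy class, and resums a multiple series for large $\mathrm{Re}(s)$. In \cite{Soares} the trace-class property comes from singular value estimates, and the convergence of \eqref{euler} from the prime geodesic theorem. We use none of these steps.
\end{remark}

Our model is Euler's treatment of $\zeta(s)$, in which one prime is removed at a time until only the tail of a convergent series is left. The operator \eqref{TO} is a sum of weighted composition operators $A_x$, indexed by the alphabet $X=\{\gamma_n: n\ne0\}$. Pick a letter $p\in X$ and form the new alphabet $X'$ of all $xp^k$ with $x\in X\smallsetminus\{p\}$ and $k\ge0$. Then
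\[
1-\sum_{x\in X}A_x=(1-A_p)\Bigl(1-\sum_{x\in X'}A_x\Bigr).
\]
The determinant of $1-A_p$ is the Euler factor of one closed geodesic, and $X'$ spells all the other primitive closed geodesics. The proof consists of repeating this step.

\begin{remark}
The ingredients are classical. The passage from $X$ to $X'$ is Lazard elimination \cite{Reutenauer}, and the link between factorizations of free monoids and conjugacy classes of words is due to Sch\"utzenberger \cite{Schutz}. The closest precedent for our argument is the proof by Reutenauer and Sch\"utzenberger \cite{RS}, via Lyndon words, of Amitsur's formula \cite{Amitsur} for the determinant of a sum of matrices. Foata and Zeilberger \cite{FZ} applied that formula to zeta functions of graphs. A single elimination step is known in dynamics as inducing, for instance from the Farey map to the Gauss map \cite{PS,BI}. The triangular form in Lemma~\ref{factor} is a standard tool for composition operators, see \cite{Kamowitz}. Our contribution is to iterate the elimination in the trace class so that it produces Selberg's product. We are not aware of an earlier proof of \eqref{identity} along these lines.
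\end{remark}

\paragraph{\textbf{Notation}}
Throughout, $\sigma=\mathrm{Re}(s)$ and $r=1/(w-1)$, so that $0<r<1$. We denote the trace norm by $\|\cdot\|_1$ and the $\Gamma_w$-conjugacy class of $\gamma$ by $[\gamma]$.

\paragraph{\textbf{Organization}}
Subsections \ref{geometry}--\ref{operator} set up the group, the determinant and the operator. The sieve is carried out in Subsection~\ref{proof}.

\section{The Selberg zeta function as a Fredholm determinant}

\subsection{Hyperbolic geometry}\label{geometry}
Let $G\subset\Gamma_w$ be the semigroup generated by the maps $\gamma_n(z)=-1/(z+nw)$, $n\neq0$. On $\overline{\DD}$ we have $|z+nw|\ge 1/r$, so every $\gamma\in G$ satisfies
\begin{equation}\label{contraction}
|\gamma(z)|\le r\quad\text{and}\quad|\gamma'(z)|\le r^2\qquad(z\in\overline{\DD}).
\end{equation}
Thus $\gamma$ contracts $[-1,1]$ and has an attracting fixed point $z_0\in[-r,r]$. It follows that $\gamma$ is hyperbolic and $\gamma'(z_0)=e^{-\ell(\gamma)}$.

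Write $\gamma(z)=(az+b)/(cz+d)$ with $ad-bc=1$, and put $d_\gamma=|d|$. Each $\gamma_n$ maps the disk $|z|<1/r$ into $\DD$. So $\gamma$ has no pole in that disk, which means that $|c|\le r|d|$. The point $z=\gamma(i)$ has $|z|\le1$ and $\mathrm{Im}(z)=1/(c^2+d^2)$, whence
\[
e^{\dist(i,z)}\le 2\cosh\dist(i,z)=\frac{1+|z|^2}{\mathrm{Im}(z)}\le 4d_\gamma^2 .
\]
Comparison with \eqref{poincare} gives
\begin{equation}\label{summable}
\sum_{\gamma\in G}d_\gamma^{-2\sigma}<\infty\qquad(\sigma>\delta).
\end{equation}

A \emph{cyclic word} over a set $X\subset G$ is a nonempty finite sequence $(x_1,\dots,x_N)$ in $X$, taken up to rotation. It determines the class $[x_1\cdots x_N]$. We say that $X$ \emph{codes} a set $\cC$ of conjugacy classes if this assignment is a bijection from the cyclic words over $X$ onto $\cC$. The next lemma is a case of the conjugacy theorem for free products \cite[Section~4.1]{MKS}. We include the usual proof.

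\begin{lemma}\label{coding}
The set $X_0=\{\gamma_n:n\neq0\}$ codes the set of all hyperbolic conjugacy classes of $\Gamma_w$.
\end{lemma}

\begin{proof}
Each element of the abstract free product $\langle S\rangle*\langle T\rangle$ is a unique reduced word, in which syllables $S$ alternate with syllables $T^n$, $n\ne0$. A word of odd length $\ge3$ can be shortened by conjugation. So every nontrivial element is conjugate to $S$, to some $T^n$, or to a product of $\gamma_n$'s. None of these acts as the identity, so the free product is $\Gamma_w$. Only the last kind is hyperbolic, which proves surjectivity.

For injectivity, let $u$ and $v=gug^{-1}$ be reduced words of positive even length. We show by induction on the length of $g$ that $v$ is a rotation of $u$, the case $g=1$ being trivial. Write $g=g_1\alpha$, where $\alpha$ is the last syllable. After inverting $u$ and $v$ if necessary, $u=\beta u_1$ begins with a syllable $\beta$ from the same free factor as $\alpha$. If $\alpha\beta\ne1$, then $v=g_1(\alpha\beta)u_1\alpha^{-1}g_1^{-1}$ is reduced of odd length, which is impossible. Hence $v=g_1(u_1\beta)g_1^{-1}$, and induction applies. Finally, if $u$ and $v$ both begin with $S$, the rotation moves whole blocks $\gamma_n=ST^n$.
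\end{proof}

Define the \emph{height} of $\gamma=\gamma_{n_1}\cdots\gamma_{n_N}\in G$ by $\hgt(\gamma)=|n_1|+\dots+|n_N|$. By Lemma~\ref{coding} it depends only on $[\gamma]$. It is additive on $G$, and only finitely many elements of $G$ have height below a given bound.

\subsection{Fredholm determinants}\label{determinants}
The trace-class operators on a Hilbert space form a Banach space under $\|\cdot\|_1$ and an ideal in the bounded operators. The rank-one operator $\langle\cdot,\phi\rangle\psi$ has trace norm $\|\phi\|\|\psi\|$. We need three basic properties of the determinant, for trace-class $A$ and $B$; see \cite[Chapter~IV]{GK} or \cite[Chapter~3]{Simon}.
\begin{enumerate}[{\rm (D1)}]
\item If $A=\Pi A\Pi$ for an orthogonal projection $\Pi$ of finite rank, then $\det(1-A)$ is the ordinary determinant of $1-A$ on the range of $\Pi$.
\item $\det\bigl((1-A)(1-B)\bigr)=\det(1-A)\det(1-B)$.
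\item $\det(1-A)$ is continuous in $A$ for the trace norm, and it is holomorphic along families that are holomorphic for this norm.
\end{enumerate}

\subsection{The operator and its function space}\label{operator}
Put $\cH=H^2(\DD;V)$, with the $L^2$-norm of Lebesgue measure. Convergence in $\cH$ implies locally uniform convergence. If $(e_j)$ is an orthonormal basis of $V$, then the functions $\psi_{m,j}(z)=\sqrt{(m+1)/\pi}\,z^me_j$, $m\ge0$, form an orthonormal basis of $\cH$.

For $\gamma\in G$ we have $\gamma'(z)=(cz+d)^{-2}$, and $|cz/d|\le r$ on $\DD$. Therefore
\[
\log\gamma'(z):=-2\log d_\gamma-2\Log(1+cz/d),
\]
with $\Log$ the principal branch, is bounded and holomorphic on $\DD$ and real on $(-1,1)$. We set $\gamma'(z)^s=\exp(s\log\gamma'(z))$, which for $\gamma=\gamma_n$ is the branch used in \cite{Soares}. Since $|\Log(1+u)|\le-\log(1-r)$ for $|u|\le r$,
\begin{equation}\label{weight}
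|\gamma'(z)^s|\le(1-r)^{-2|s|}\,d_\gamma^{-2\sigma}\qquad(z\in\DD).
\end{equation}
For $s\in\CC$ and $\gamma\in G$ define
\[
A_\gamma f(z)=\gamma'(z)^s\rho(\gamma)^{-1}f(\gamma(z)).
\]
The chain rule for these powers holds on $(-1,1)$, hence on $\DD$, and so
\begin{equation}\label{hom}
A_{gh}=A_hA_g\qquad(g,h\in G).
\end{equation}

\begin{prop}\label{traceclass}
For $\gamma\in G$, the operator $A_\gamma$ is of trace class on $\cH$, it is an entire function of $s$ in the trace norm, and
\begin{equation}\label{bound}
\|A_\gamma\|_1\le\dim V\,(1-r)^{-2|s|-2}\,d_\gamma^{-2\sigma}.
\end{equation}
\end{prop}

\begin{proof}
Expanding $f$ in the basis gives $A_\gamma f=\sum_{m,j}\langle f,\psi_{m,j}\rangle A_\gamma\psi_{m,j}$ pointwise. By \eqref{contraction},
\[
\|A_\gamma\psi_{m,j}\|\le(m+1)\,r^m\sup_{z\in\DD}|\gamma'(z)^s| .
\]
So this series of rank-one operators converges absolutely in trace norm, and \eqref{bound} follows from \eqref{weight} and $\sum_m(m+1)r^m=(1-r)^{-2}$. Finally, $A_\gamma=e^{sM}A_\gamma|_{s=0}$, where $M$ is multiplication by the bounded function $\log\gamma'$.
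\end{proof}

Since $d_{\gamma_n}=|n|w$, the series $\LL_{s,w,\rho}=\sum_{n\ne0}A_{\gamma_n}$ converges in trace norm, locally uniformly for $\sigma>\frac12$. Hence \eqref{TO} defines a trace-class operator there, and its determinant is holomorphic by (D3).

\subsection{Proof of Theorem \ref{main}}\label{proof}
It remains to identify the determinant with the product \eqref{euler}, so we fix $s$ with $\sigma>\delta$. By \eqref{summable} and \eqref{bound},
\begin{equation}\label{total}
\sum_{\gamma\in G}\|A_\gamma\|_1<\infty .
\end{equation}
Thus $\LL_X:=\sum_{x\in X}A_x$ is of trace class for every $X\subset G$, and $\LL_{X_0}=\LL_{s,w,\rho}$. We need two lemmas. The first, whose proof is given at the end, computes a single Euler factor. The second is one step of the sieve.

\begin{lemma}\label{factor}
For every $\gamma\in G$,
\[
\det(1-A_\gamma)=\prod_{k=0}^\infty\mathrm{det}_V\bigl(1-\rho(\gamma)^{-1}e^{-(s+k)\ell(\gamma)}\bigr).
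\]
\end{lemma}

\begin{lemma}\label{sieve}
Suppose that $X\subset G$ codes $\cC$, and let $p\in X$. Then
\[
X'=\{xp^k: x\in X\smallsetminus\{p\},\ k\ge0\}
\]
codes $\cC\smallsetminus\{[p^m]:m\ge1\}$, and
\begin{equation}\label{step}
1-\LL_X=(1-A_p)(1-\LL_{X'}).
\end{equation}
\end{lemma}

\begin{proof}
Different pairs $(x,k)$ give different cyclic words $(x,p,\dots,p)$, hence different elements $xp^k$. The cyclic words $(p,\dots,p)$ correspond to the classes $[p^m]$. Any other cyclic word over $X$ can be cut in front of each letter different from $p$. This is a bijection onto the cyclic words over $X'$, and it preserves the conjugacy class. The first claim follows.

The set $X'$ is the disjoint union of $X\smallsetminus\{p\}$ and $X'p$. So \eqref{hom} gives $\LL_{X'}=\LL_X-A_p+A_p\LL_{X'}$, which is \eqref{step}.
\end{proof}

We now run the sieve, starting from $X_0$. For $j\ge1$, choose $p_j\in X_{j-1}$ of least height, and let $X_j$ be the set obtained from $X_{j-1}$ and $p_j$ by Lemma~\ref{sieve}. Each $X_j$ is infinite, so the process never stops. By Lemmas~\ref{coding} and~\ref{sieve}, $X_j$ codes the set $\cC_j$ of all hyperbolic classes other than the $[p_i^m]$ with $i\le j$ and $m\ge1$. We claim that \emph{the sequence $[p_1],[p_2],\dots$ lists every primitive hyperbolic class exactly once}.
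\begin{enumerate}[{\rm (1)}]
\item The classes $[p_j]$ are distinct, because $[p_j]\in\cC_{j-1}$. In particular $\hgt(p_j)\to\infty$.
\item Each $p_j$ is primitive. Indeed, suppose $p_j=q^m$ with $q\in\Gamma_w$ and $m\ge2$. Then $q$ is hyperbolic, and $[q]\in\cC_{j-1}$ since otherwise $[p_j]\notin\cC_{j-1}$. Repeating the cyclic word of $[q]$ over $X_{j-1}$ $m$ times gives a cyclic word for $[p_j]$ other than the one-letter word $(p_j)$, a contradiction.
\item Every primitive class occurs. All letters of $X_{j-1}$, and hence all classes in $\cC_{j-1}$, have height at least $\hgt(p_j)$. By (1), every hyperbolic class is therefore of the form $[p_i^m]$, and $m=1$ if the class is primitive.
\end{enumerate}

Applying \eqref{step} $j$ times, we get
\begin{equation}\label{product}
1-\LL_{s,w,\rho}=(1-A_{p_1})\cdots(1-A_{p_j})(1-\LL_{X_j}).
\end{equation}
The remainder is bounded by a tail of the series \eqref{total}:
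\[
\|\LL_{X_j}\|_1\le\sum_{\substack{\gamma\in G\\ \hgt(\gamma)\ge\hgt(p_{j+1})}}\|A_\gamma\|_1\longrightarrow0\qquad(j\to\infty).
\]
Hence $\det(1-\LL_{X_j})\to1$ by (D3). Taking determinants in \eqref{product} and using (D2) and Lemma~\ref{factor}, we obtain
\[
\det(1-\LL_{s,w,\rho})=\prod_{j=1}^\infty\prod_{k=0}^\infty\mathrm{det}_V\bigl(1-\rho(p_j^{-1})e^{-(s+k)\ell(p_j)}\bigr).
\]
This product converges absolutely. Indeed, $\rho$ is unitary, and \eqref{contraction} and \eqref{weight} show for $\gamma\in G$ that
\[
\sum_{k\ge0}e^{-(\sigma+k)\ell(\gamma)}\le\frac{\gamma'(z_0)^\sigma}{1-r^2}\le\frac{(1-r)^{-2\sigma}}{1-r^2}\,d_\gamma^{-2\sigma},
\]
which is summable by \eqref{summable}. Inversion permutes the primitive hyperbolic classes and preserves $\ell$, so the product is \eqref{euler}. Since the determinant is holomorphic for $\sigma>\frac12$, it is the analytic continuation of \eqref{euler} to that half-plane. This proves Theorem~\ref{main}. \qed

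\begin{proof}[Proof of Lemma \ref{factor}]
Let $z_0\in(-1,1)$ be the fixed point of $\gamma$, and let $\cH_k\subset\cH$ be the closed subspace of functions vanishing to order at least $k$ at $z_0$. Recall that $\gamma'(z_0)=e^{-\ell(\gamma)}$. If $f\in\cH_k$ has leading term $(z-z_0)^kv$, then
\[
A_\gamma f(z)=(z-z_0)^k\,e^{-(s+k)\ell(\gamma)}\rho(\gamma)^{-1}v+O\bigl(|z-z_0|^{k+1}\bigr).
\]
So $A_\gamma$ preserves each $\cH_k$ and acts on $\cH_k/\cH_{k+1}\cong V$ as $e^{-(s+k)\ell(\gamma)}\rho(\gamma)^{-1}$. Let $\Pi_K$ be the orthogonal projection onto $\cH_K^\perp\cong\cH/\cH_K$. On this finite-dimensional space, $\Pi_KA_\gamma\Pi_K$ is the block triangular map induced by $A_\gamma$. By (D1),
\[
\det(1-\Pi_KA_\gamma\Pi_K)=\prod_{k=0}^{K-1}\mathrm{det}_V\bigl(1-\rho(\gamma)^{-1}e^{-(s+k)\ell(\gamma)}\bigr).
\]
As $\bigcap_K\cH_K=\{0\}$, we have $\Pi_K\to1$ strongly. Hence $\Pi_KB\Pi_K\to B$ in trace norm when $B$ has rank one, and therefore also for $B=A_\gamma$, which is an absolutely convergent sum of such operators. Now let $K\to\infty$ and use (D3).
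\end{proof}

\end{document}
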